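# Row Selection in Totally Monotone Matrices is Equivalent to Approximate Halving of Pseudolines

Claude

*Autonomous unpublished manuscript*

**Abstract.** All row minima of an $n\times n$ totally monotone matrix can be found in linear time. We prove that finding all row medians requires reading $\Omega(n^{1.175})$ entries, even with randomization. This rules out a near-linear algorithm and comes close to the randomized $O(n^{6/5}\operatorname{polylog} n)$ upper bound of Chan from SODA'21.

More precisely, we show that the exponent of the problem is exactly $(3\gamma-2)/(2\gamma-1)$, where $\gamma$ is the growth exponent of approximate halving levels in arrangements of pseudolines. The algorithm in this equivalence is deterministic, and it attains Chan's bound without randomization. Finally, we show that even for Monge matrices no algorithm runs in $O(n\operatorname{polylog} n)$ time.

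## 1 Introduction

A matrix $A$ is *totally monotone* (TM) if $A[i,a]>A[i,c]$ implies $A[i',a]>A[i',c]$ for all rows $i<i'$ and columns $a<c$. It is *Monge* if $A[i,a]-A[i,c]$ is nondecreasing in $i$ for all $a<c$. Every Monge matrix is TM. In the *row selection* problem we are given a TM matrix and a rank $k$, and must report the $k$-th smallest entry of every row. The case $k=1$ is solved in linear time by the SMAWK algorithm [3]. In this paper we show that larger ranks are polynomially harder, and we identify the geometric quantity that determines by how much.

**Selection in totally monotone matrices.** For $n\times n$ matrices, Kravets and Park [10] solved row selection in $O(kn)$ time. Mansour, Park, Schieber and Sen [12] achieved $O(n^{3/2}\log^2 n)$ for every $k$. Alon and Azar [4] studied the number of comparisons when each row has its own rank, and Agarwal and Sen [2] solved that version in $O(n^{3/2}\log n)$ time.

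The best bounds are due to Chan [5]. For individual ranks he gave a randomized $\tilde O(n^{4/3})$-time algorithm and a nearly matching lower bound, where $\tilde O$ hides polylogarithmic factors. For a common rank he obtained $\tilde O(n^{6/5})$ expected time. He also gave rank-sensitive variants of these bounds. We know of no earlier superlinear lower bound for a common rank, so the exponent of row selection could have been anywhere between $1$ and $6/5$.

**Halving pseudolines.** The columns of a TM matrix behave like *pseudolines*, that is, $x$-monotone curves of which every two cross once. In a simple arrangement of an even number $r$ of pseudolines, a crossing is *halving* if $r/2-1$ curves pass below it. Let $H(r)$ be the maximum number of halving crossings. Dey's $O(r^{4/3})$ bound for lines [6] extends to pseudolines [15, 16]. Tóth [17] constructed $r$ straight lines with $r\,2^{\Omega(\sqrt{\log r})}$ halving crossings. Recently, Holmsen and Lee [9] proved that for every even $r$,
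$$H(r)\ge (r/46)^{\gamma_0},\qquad \gamma_0=\log 26/\log 13. \tag{1}$$

We need an approximate version of $H$, in the spirit of approximate levels [13]. Let $S_i(h)$ be the set of columns holding the $h$ smallest entries of row $i$. Define $G(r)$ as the largest $g$ for which some TM matrix, with rows $0,\dots,g$ and any number $n$ of columns, has a rank $h$ such that
$$|S_{t-1}(h)\setminus S_t(h)|\ge n/r\qquad\text{for } t=1,\dots,g.$$
Thus $G(r)$ counts how many times a $1/r$ fraction of the curves can be exchanged across one level. Padding makes any level the halving level, at the cost of doubling $r$.

Evaluating an arrangement between consecutive halving crossings shows that $G(r)\ge H(r)$. Also $G(r)\le r^2/4$, because the sum of the indices in $S_t(h)$ grows by at least $(n/r)^2$ per step and by at most $n^2/4$ overall. We put
$$\gamma=\limsup_{r\to\infty}\frac{\log G(r)}{\log r},\qquad \theta=\frac{\gamma-1}{2\gamma-1}.$$

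**Our results.** We prove that row selection in $n\times n$ TM matrices requires reading $\Omega(nk^{0.175})$ entries for every $k\le n/2$. This follows from an equivalence. For every $\varepsilon>0$, row selection can be solved deterministically in $\tilde O(nk^{\theta+\varepsilon})$ time, while no randomized algorithm finds all row medians in $O(n^{1+\theta-\varepsilon})$ time.

We do not determine the numerical value of $\theta$. We show that $0.1754<\theta\le 0.2$, and that Chan's exponent is optimal if and only if $\gamma=4/3$. Unconditionally, our algorithm runs in $\tilde O(nk^{1/5})$ time. To our knowledge, the best previous deterministic bound for medians was $\tilde O(n^{3/2})$.

For the smaller class of Monge matrices we prove a weaker lower bound of $n\,2^{\Omega(\sqrt{\log n})}$, which still excludes $\tilde O(n)$ time.

**Techniques.** The algorithm follows the outline of Chan's [5]: isolate small subproblems near the level, and solve each one with a procedure for wide matrices. We replace the random sampling in both stages. Subproblems are found by binary search over the rows. In a wide matrix we group the columns by the number of earlier thresholds they fell below, and observe that each group is automatically sorted into blocks.

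The lower bound uses incidences, as in [5]. If many pseudolines pass through the point being selected, an algorithm must inspect them all. The difficulty is that all these points must now lie on one level. Replacing each pseudoline by parallel copies does not work, since two copies can meet only once.

Instead, we describe each state of the level by a vector of counts, one per range of columns, as Holmsen and Lee [9] do for their construction. We show that any example for $G(r)$ can be brought to a well-separated form of this kind with polylogarithmic loss. We then draw the vectors as polygonal curves over a fine grid, whose points become the new columns. Each curve has a stretch where nearby curves cross it steeply, and there it can be made incident to many grid points. Random shifts and a few extra columns align the ranks.

**Computational model.** Reading an entry and comparing two entries take constant time. Ties in a row are broken by treating the smaller column index as smaller, which preserves total monotonicity. Our lower bounds count only the entries read. They bound the worst-case expected cost of any randomized algorithm with error probability at most $1/3$. Logarithms are base $2$.

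**Roadmap.** Section 2 handles wide matrices, and Section 3 gives the general algorithm. Section 4 proves the lower bound and the equivalence. Section 5 treats Monge matrices.

## 2 Selection in wide matrices

In this section we show that a $p\times q$ TM matrix can be handled in $\tilde O(q+p^2)$ time. We say that one column is *below* another in a row if its entry there is smaller. Two columns change order at most once. In particular, if they have the same order in two rows, they have it in all rows between.

We begin with a structure for a single set of columns. Its first part is the envelope tree of Overmars and van Leeuwen [14]; see [1] for pseudolines.

**Lemma 1.** *A set $B$ of columns can be preprocessed in $\tilde O(|B|)$ time to support deletions in $\tilde O(1)$ amortized time, together with the following queries for any given row.*

1. *List the $t$ lowest or the $t$ highest columns of $B$, in $\tilde O(t)$ time.*
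2. *Return, in $\tilde O(1)$ time, a column of $B$ that has at least $|B|/10$ columns of $B$ on each side, counting itself.*

*Proof.* Build a balanced tree over $B$ in index order. Once the lowest column under a node belongs to its right child, this stays true in all later rows. We store the first such row at the node. The lowest column in any row is then found by one descent. The row stored at a node is computed by binary search over the rows, using descents in its children. Hence a column can be removed or restored in $\tilde O(1)$ time. To list the $t$ lowest columns, we remove them one at a time and then restore them. The highest columns are handled symmetrically.

For the second query, let $b$ be the size of $B$ at construction. At most $b^2/2$ pairs of columns ever change order. Greedily split the rows into maximal intervals in which at most $b^2/40$ pairs change order. There are at most $21$ intervals, and we find them in $\tilde O(b)$ time by binary search and inversion counting.

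In the first row of an interval, more than $b/2$ columns have at least $b/4$ columns on each side. One of them changes order with at most $b/10$ columns within the interval, and we store it. It has at least $3b/20$ columns on each side throughout the interval. We rebuild after more than $b/20$ deletions, so at least $b/10$ remaining columns always lie weakly on each side of it.

The stored column may itself be deleted, so we keep spare ones. If the intervals are formed with $b^2/80$ in place of $b^2/40$, there are at most $41$ of them, and at most $b/4$ columns change order with more than $b/10$ others within an interval. More than $b/4$ columns then qualify in each interval. We keep all of them in a list, which cannot be exhausted before the next rebuild. ∎

**Lemma 2.** *Given a $p\times q$ TM matrix and a rank for each row, the entries of these ranks can be found deterministically in $\tilde O(q+p^2)$ time.*

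*Proof.* We process the rows in order. A *cut* is a threshold in the current row, and it *hits* the columns below the threshold. A *block* is a maximal set of columns that have been hit by the same cuts so far. Its *weight* is the number of these cuts. Each block is stored using Lemma 1.

Consider distinct blocks $B,B'$ of equal weight. Some cut hits $B$ but not $B'$, and another hits $B'$ but not $B$. These cuts lie in different rows, since the cuts in one row are nested. So every column of $B$ has already changed order with every column of $B'$. Consequently one block lies entirely below the other in the current row and in all later rows.

We can therefore keep the blocks of each weight in a sorted list that stays sorted as the rows advance. Each list is a balanced tree that also stores block sizes.

*Performing a cut.* In each list, binary search finds the blocks that are hit entirely and at most one block that must be split. To split a block, we list its lowest and highest columns with doubling $t$ until we know the smaller side. We delete that side and build a new structure for it. A column is on the smaller side at most $\log q$ times, so all splits together take $\tilde O(q)$ time.

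The new list of weight $w$ is the hit part of the old list of weight $w-1$, followed by the unhit part of the old list of weight $w$. We also learn the rank of the threshold. Since $c$ cuts produce at most $c+1$ lists, they take $\tilde O(q+c^2)$ time in total.

*Choosing the cuts.* We use weighted medians, as in selection from sorted lists [8]. Maintain an open interval of values that contains the answer and whose finite ends have been cut. Call the columns inside it *active*. In each list they form consecutive whole blocks.

For a list with $z>0$ active columns, apply the second query of Lemma 1 to the block containing the middle active position. The returned column has at least $z/20$ active columns of the list on each side. Let $x$ be the weighted median of the returned entries, with weights $z$. At least $1/40$ of all active columns lie weakly on each side of $x$.

We cut just below and just above $x$. Either $x$ is the answer, or the number of active columns drops by a constant factor. Thus $O(p\log q)$ cuts suffice for all rows. ∎

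Applying Lemma 2 to batches of $\lceil\sqrt q\,\rceil$ rows gives the following.

**Corollary 1.** *Row selection in a $p\times q$ TM matrix takes $\tilde O(q+p\sqrt q)$ deterministic time.*

## 3 Selection in square matrices

We now partition the rows into intervals in which only a few columns matter. Let the matrix have $n$ columns. We take $S_i(h)$ to be empty for $h\le 0$ and to contain all columns for $h\ge n$.

An interval of rows $[a,b]$ is *$j$-calm* if $|S_a(h)\setminus S_b(h)|\le j$ for both $h=k-2j$ and $h=k+2j$. For such an interval define
$$B^-=S_a(k-2j)\cap S_b(k-2j),\qquad B^+=S_a(k+2j)\cup S_b(k+2j).$$
Its *candidates* are the columns of $B^+\setminus B^-$.

**Lemma 3.** *A $j$-calm interval has at most $6j$ candidates. Each of its rows $i$ satisfies $B^-\subseteq S_i(h)\subseteq B^+$ whenever $|h-k|\le j$.*

*Proof.* We have $|B^+|\le k+3j$ and $|B^-|\ge k-3j$.

A column outside $B^+$ is above all of $S_a(k+2j)\cap S_b(k+2j)$ in rows $a$ and $b$, hence also in row $i$. That intersection has at least $k+j$ columns. Likewise, a column of $B^-$ is below all columns outside $S_a(k-2j)\cup S_b(k-2j)$ in row $i$, and that union has at most $k-j$ columns. ∎

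For each interval we store its candidates and the number $|B^-|$. Linear-time selection among the candidates then determines $S_i(h)$, for any $|h-k|\le j$, in $O(j)$ time.

We start with the smallest power of two $j\ge n$, for which all rows form one calm interval, and repeatedly halve $j$. A $2j$-calm interval is split into $j$-calm pieces from top to bottom. Let $a$ be the first uncovered row. If the remainder is $j$-calm, it is the last piece. Otherwise, binary search finds $b$ such that $[a,b]$ is $j$-calm and $[a,b+1]$ is not. The search only maintains one calm and one non-calm endpoint, so it needs no monotonicity. We output $[a,b]$ and call $(a,b+1)$ a *witness*. Each piece takes $\tilde O(j)$ time.

**Lemma 4.** *The number of witnesses at scale $j$ is at most $2G(2n/j)$. If $j\ge k$, it is $O(n/j)$.*

*Proof.* Fix $h\in\{k-2j,k+2j\}$ and consider, in order, the witnesses that violate calmness at rank $h$. The function $|S\setminus S'|$ is a metric on sets of equal size. Start at the first row of the first witness. From each witness choose a row whose set is at distance more than $j/2$ from the set of the previously chosen row. One of its two rows qualifies by the triangle inequality. The chosen rows show that there are at most $G(2n/j)$ such witnesses.

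If $j\ge k$, only $h=k+2j\le 3j$ can occur. For the analysis, sample each column independently with probability $1/(3j)$. Let $S,S'$ be the two sets of a witness. With constant probability the sample meets $S\setminus S'$ and $S'\setminus S$ but misses $S\cap S'$. In that case the lowest sampled column differs in the two rows. By total monotonicity, the index of the lowest sampled column never decreases, so it changes at most $n/(3j)$ times in expectation. ∎

**Theorem 1.** *If $G(r)=\tilde O(r^\beta)$ with $\beta\ge 1$, then row selection in an $n\times n$ TM matrix takes $\tilde O(nk^{(\beta-1)/(2\beta-1)})$ deterministic time.*

*Proof.* First halve the scale until it lies in $[k,2k)$. By the second part of Lemma 4, this takes $\tilde O(n)$ time and produces $O(n/k)$ intervals. By Lemma 3, each interval is an independent instance of row selection with at most $12k$ columns.

Run the halving procedure afresh on each instance, down to a scale $j\le k$. By the first part of Lemma 4, each instance yields $\tilde O((k/j)^\beta)$ intervals in $\tilde O(j(k/j)^\beta)$ time. Apply Corollary 1 to the $O(j)$ candidates of every interval. The total time is
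$$\tilde O\big(n(k/j)^{\beta-1}+n\sqrt j\,\big).$$
It remains to choose $j=\Theta(k^{2(\beta-1)/(2\beta-1)})$. ∎

## 4 Lower Bound

Our goal is to turn an arbitrary example for $G(r)$ into a hard matrix. We first describe what makes a matrix hard. A *tie at rank $k$* is the set of all entries of a row that equal its $k$-th smallest entry, provided there are at least two of them.

**Lemma 5.** *Suppose a matrix in a class $\mathcal C$ has ties at rank $k$ containing $Z$ entries in total, and every sufficiently small change to these entries keeps it in $\mathcal C$. Then row selection on $\mathcal C$ requires reading $Z/3$ entries.*

*Proof.* Perturb the tied entries to distinct values and call the result $A$. Changing any one of these entries can change the answer. Indeed, an entry below the selected one can be moved to the top of its group, and an entry above it to the bottom. The selected entry can be moved to an end of the group that it does not occupy.

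The algorithm behaves identically on $A$ and on the changed matrix until it reads that entry. Hence on input $A$ it reads each of the $Z$ entries with probability at least $1/3$. ∎

It is enough to specify which entries lie below, in, and above each tie. A matrix $\Sigma$ over $\{-,0,+\}$ is *admissible* if it has no rows $i<i'$ and columns $a<c$ with
$$\Sigma[i,a]\ge 0\ge\Sigma[i,c]\qquad\text{and}\qquad\Sigma[i',a]\le 0\le\Sigma[i',c]. \tag{2}$$
The next lemma is a version with ties of the correspondence between separated set families and pseudolines [11].

**Lemma 6.** *Every admissible matrix is the sign pattern of a real matrix that is TM and remains TM under all sufficiently small changes to its zeros.*

*Proof.* Start with the columns in increasing index order. To obtain the order in row $i$, sort by $\Sigma[i,\cdot]$. Columns with equal nonzero signs keep their previous order, and zeros are put in decreasing index order. Give the nonzero entries values with the required signs and order.

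Fix $a<c$, and let $i$ be the first row with $\Sigma[i,a]\ge0\ge\Sigma[i,c]$, if there is one. Before row $i$, column $a$ is below $c$. By (2), after row $i$ column $c$ is below $a$. The two entries can both be zero only in row $i$, where either order is consistent with total monotonicity. ∎

### 4.1 Extracting well-separated vectors

For vectors $u,v$, write $u\preceq v$ if $v-u$ has no positive coordinate to the left of a negative one. This is the condition satisfied by the count vectors of [9]. Fix an integer $r\ge 2$ and let $L=\lceil\log r\rceil+1$.

**Lemma 7.** *Let $1\le g\le G(r)$ and $\delta>0$. There exist $\sigma$ and $w\ge1$ with $\sigma w=O(rL)$, vectors $y_0,\dots,y_g\in[0,w]^\sigma$, and a sequence $\mathcal V$ of $\Omega(g/(\delta L^2))$ vectors in $[0,w]^\sigma$ with the following properties. The sequence is a concatenation $\mathcal V_1\cdots\mathcal V_g$, and each nonempty $\mathcal V_t$ has an index $s_t<\sigma$.*

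1. *All vectors of $\mathcal V$ have the same coordinate sum, and $u\preceq v$ whenever $u$ precedes $v$.*
2. *The vector $y_t$ and all vectors of $\mathcal V_t$ are within $\ell_1$-distance $48L$ of $y_{t-1}$.*
3. *If $u\in\mathcal V_t$ and $v\in\mathcal V_{t'}$ with $t<t'$, and $s\in\{s_t,s_{t'}\}$, then $v(s)-u(s)\le-2$ or $v(s+1)-u(s+1)\ge2$.*
4. *The values $v(s_t)$ for $v\in\mathcal V_t$ are distinct, differ by multiples of $\delta$, and lie in an interval of length $2$.*

*Proof.* Take a matrix with $n$ columns that attains $G(r)$. Replace its columns by consecutive intervals of length $r/n$ covering $[0,r)$, and order the points within each interval by their coordinate. Each row becomes a linear order on $[0,r)$. Total monotonicity gives the following rule.

> $(*)$ In passing from an initial segment of one row to an initial segment of a later row, every lost point is to the left of every gained point.

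*Intermediate sets.* Consider a step from $S=S_{t-1}(h)$ to $S'=S_t(h)$. The sets $P=S\setminus S'$ and $Q=S'\setminus S$ have the same measure $\mu\ge1$, and $P$ is to the left of $Q$. For $\tau,\tau'\in[0,\mu]$, obtain $S(\tau,\tau')$ from $S$ by removing the highest part of $P$ of measure $\tau$ and adding the lowest part of $Q$ of measure $\tau'$. Heights here refer to row $t-1$.

The set $S(\tau,\tau')$ is an initial segment of a row that can be inserted between rows $t-1$ and $t$. This row lists, from the bottom, $S\cap S'$, the kept part of $P$, the added part of $Q$, the rest of $P$, the rest of $Q$, and all other points. Each group is ordered as in row $t-1$. Every pair of points is then ordered as in one of the two neighboring rows, so the insertion preserves total monotonicity.

By repeatedly inserting the row of $S(\mu/2,\mu/2)$, we may assume that every step has $1\le\mu<2$. We keep the first $g$ steps.

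*Choosing a grid.* For a step, let
$$\varphi(z)=|P\cap(-\infty,z)|-|Q\cap(-\infty,z)|.$$
This function is $1$-Lipschitz, rises from $0$ to $\mu$, and falls back to $0$. So the sets $I_i=\{z:\varphi(z)\ge i/(2L)\}$, for $1\le i\le L$, are nested intervals with $|I_1|\le r$ and $|I_L|\ge1$. Hence $|I_i|\le2|I_{i+1}|$ for some $i<L$.

Let $w_0$ be the power of two in $(|I_i|,2|I_i|]$, and take a randomly shifted grid of spacing $w_0$. With probability at least $1/4$, some grid point $z$ lies in $I_{i+1}$. Its neighbors $z\pm w_0$ then lie outside $I_i$. In this case the cell to the left of $z$ has a net loss of measure at least $1/(2L)$ in the step, and the cell to its right has a net gain of at least $1/(2L)$.

Since $2\le w_0\le 2r$, there are at most $L$ possible spacings. Therefore a single grid has this property for at least $g/(4L)$ steps. In each of them, the losing cell is disjoint from $Q$ or the gaining cell is disjoint from $P$. These two cases are exchanged by reflecting $[0,r)$, reversing all rows and complementing all sets. We may thus assume that the first case holds for at least $g/(8L)$ steps. Call these steps *good*, and let $s_t$ be the index of the losing cell.

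Let $\sigma$ be the number of cells that meet $[0,r)$. The *vector* of a set lists its measures in these cells, multiplied by $12L$. Put $w=12Lw_0$, so that $\sigma w=O(rL)$. Let $y_t$ be the vector of $S_t(h)$. In a good step, coordinate $s_t$ falls by at least $6$ and coordinate $s_t+1$ rises by at least $6$.

*Choosing the vectors.* Pick one offset $\kappa\in[-2,2]$ uniformly at random. Consider a good step $t$ with $s=s_t$, and an integer $j$ with $0\le j\le2/\delta$. Coordinate $s$ of the vector of $S(\tau,\tau')$ depends only on $\tau$. Fix a $\tau$ for which it equals $y_{t-1}(s)-2-j\delta$.

As $\tau'$ goes from $0$ to $\mu$, coordinate $s+1$ rises at rate at most $12L$, from at most $y_{t-1}(s+1)$ to at least $y_t(s+1)$. It therefore lies in
$$[\,y_{t-1}(s+1)+2,\ y_t(s+1)-2\,]$$
for an interval of values $\tau'$ of length at least $1/(6L)$. If $\tau+\kappa$ belongs to that interval, we put the vector of $S(\tau,\tau+\kappa)$ in $\mathcal V_t$. This happens with probability at least $1/(24L)$. Hence some $\kappa$ gives $|\mathcal V|\ge g/(96\delta L^2)$. We order each $\mathcal V_t$ by increasing $\tau$.

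Properties 2 and 4 are immediate. All sums agree because $\kappa$ is common to all steps. Within a step, $u\preceq v$ holds because $P$ is to the left of $Q$. For different steps, insert both rows and apply $(*)$. This proves property 1.

For property 3, $(*)$ also gives $u\preceq y_{t'-1}$. So for $s=s_{t'}$ we have
$$u(s)\ge y_{t'-1}(s)\ge v(s)+2\qquad\text{or}\qquad u(s+1)\le y_{t'-1}(s+1)\le v(s+1)-2.$$
For $s=s_t$, use $y_t\preceq v$ in the same way, together with $u(s)\ge y_t(s)+2$ and $u(s+1)\le y_t(s+1)-2$. ∎

### 4.2 The hard matrix

We now build a matrix with one row for each vector of $\mathcal V$.

**Lemma 8.** *Let $d\ge8$ be a multiple of $4$ with $rd\le G(r)$. There are an admissible matrix with $O(rd^2L)$ rows and columns and a rank $k_0$ such that the zeros of each row form a tie at rank $k_0$. The total number of zeros is $\Omega(rd^3/L^4)$.*

*Proof.* Apply Lemma 7 with $g=rd$ and $\delta=K/d$, where $K=64\log d$. By property 4, $|\mathcal V|\le gd$. For a vector $v$, set $v(0)=v(\sigma+1)=0$ and define the polygonal function
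$$f_v(sd+i)=(d-i)\,v(s)+i\,v(s+1),\qquad 0\le s\le\sigma,\quad 0\le i\le d.$$
Its values at the integers lie in $[0,dw]$ and sum to $d^2\sum_s v(s)$.

*Positions of the zeros.* For each $v\in\mathcal V_t$ we choose a set $X_v$ of $d/4$ integers of the form $s_td+i$ with $1\le i\le d/2$. We require $|f_u-f_v|\ge1$ on $X_v$ for every other $u\in\mathcal V_t$.

To see that this is possible, suppose $|u(s_t)-v(s_t)|=j\delta$, where $1\le j\le2d/K$. The linear function $f_u-f_v$ has absolute value $jK$ at $i=0$. If it enters $(-1,1)$ by $i=d/2$, its slope has absolute value at least $jK/d$. So $u$ excludes at most $1+2d/(jK)\le4d/(jK)$ integers. At most two vectors $u$ have the same $j$. In total at most $(8d/K)(1+\ln d)\le d/4$ of the $d/2$ integers are excluded.

Now let $u$ precede $v$ in $\mathcal V$, and put $\Delta=f_v-f_u$. We claim that:

- **(a)** $\Delta$ has no positive value to the left of a negative value.
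- **(b)** If $x\in X_u\cup X_v$ and $|\Delta(x)|<1$, then $\Delta(x-1)<-1$ and $\Delta(x+1)>1$.

Claim (a) follows from $u\preceq v$ by linear interpolation. In (b), the choice of $X_u$ and $X_v$ implies that $u$ and $v$ come from different steps. Write $x=sd+i$ and $\Delta(x)=(d-i)\alpha+i\beta$, where $\alpha=v(s)-u(s)$ and $\beta=v(s+1)-u(s+1)$. By property 3, $\alpha\le-2$ or $\beta\ge2$. Since $|\Delta(x)|<1$, the first case forces $\beta>0$ and the second forces $\alpha<0$. Either way the slope $\beta-\alpha$ exceeds $2$, which proves (b).

*The sign matrix.* For each integer $x\in[0,(\sigma+1)d]$, choose an independent uniform shift $\omega_x\in(0,1)$. Create a column for each point $(x,\omega_x+\ell)$ with $\ell=0,\dots,\lceil dw\rceil$, and order the columns by $x$, breaking ties arbitrarily. There are $O(\sigma wd^2)=O(rd^2L)$ columns. The entry in row $v$ and column $(x,z)$ is
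$$\begin{cases}-&\text{if } z\le f_v(x),\\ 0&\text{if } x\in X_v\text{ and } f_v(x)<z\le f_v(x)+1,\\ +&\text{otherwise.}\end{cases}$$
Row $v$ has exactly one zero for each $x\in X_v$.

Suppose that rows $u,v$ and columns $a<c$, with abscissas $x_a\le x_c$, satisfy (2). If $x_a=x_c$, then row $u$ says that point $a$ is higher than point $c$, and row $v$ says the opposite. So $x_a<x_c$.

Column $a$ shows that either $\Delta(x_a)>0$, or $x_a\in X_v$ and $|\Delta(x_a)|<1$. Column $c$ shows that either $\Delta(x_c)<0$, or $x_c\in X_u$ and $|\Delta(x_c)|<1$. By (b), $\Delta$ is negative at $x_c$ or $x_c-1$, so (a) excludes $\Delta(x_a)>0$. Symmetrically, $\Delta(x_c)<0$ is excluded. Thus (b) applies at both points, and
$$\Delta(x_a+1)>1,\qquad \Delta(x_c-1)<-1.$$
If $x_c=x_a+1$, this contradicts $|\Delta(x_c)|<1$. Otherwise it contradicts (a). Hence the matrix is admissible for every choice of shifts.

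*Aligning the ranks.* For any $v\in[0,w]^\sigma$, the expected number of points on or below $f_v$ is $d^2\sum_s v(s)$. Let $e(v)$ be the actual number minus this expectation.

The number of points at abscissa $x$ between $f_u$ and $f_v$ is $|f_u(x)-f_v(x)|$ rounded up or down, without bias. Its variance is therefore at most $|f_u(x)-f_v(x)|$. By independence,
$$\mathbb E\big[(e(u)-e(v))^2\big]\le d^2\|u-v\|_1.$$
For the pairs in property 2, this is at most $D^2$, where $D=7d\sqrt L$.

Let $e_t=\lfloor e(y_{t-1})\rfloor$. By Chebyshev's inequality, each $v\in\mathcal V_t$ satisfies $|e(v)-e_t|\le2D+1$ with probability at least $3/4$. So with probability at least $1/2$, at least half of the rows do. By Markov's inequality,
$$\sum_{t<g}|e_{t+1}-e_t|\le3g(D+1)$$
with probability at least $2/3$. Fix shifts for which both events occur, and discard the rows with $|e(v)-e_t|>2D+1$.

We cancel the drift $e_t$ with extra columns. If $e_{t+1}>e_t$, add $e_{t+1}-e_t$ columns at the far left that are $-$ up to step $t$ and $+$ afterwards. If $e_{t+1}<e_t$, add $e_t-e_{t+1}$ columns at the far right that are $+$ up to step $t$ and $-$ afterwards. This adds $O(rd^2\sqrt L)$ columns.

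A new left column cannot play the role of $a$ in (2), and a new right column cannot play the role of $c$. Since $a<c$, no new column takes part in (2) at all. So the matrix remains admissible.

In step $t$, the new columns contribute a constant minus $e_t$ negative entries. By property 1, the number of negative entries in every row is now within $2D+1$ of a common value. Split this range into $O(\sqrt L)$ groups of $d/4$ consecutive integers, and keep the rows of the most popular group. Write that group as $[k_0-d/4,\,k_0-1]$. In each remaining row, the $d/4$ zeros form a tie at rank $k_0$.

The number of zeros is
$$\Omega\big(|\mathcal V|\,d/\sqrt L\big)=\Omega\big(rd^3/(KL^{5/2})\big).$$
Since $d\le G(r)/r\le r/4$, we have $K=O(L)$, and the lemma follows. ∎

**Theorem 2.** *There is a constant $C$ such that the following holds for all $r,d$ as in Lemma 8. If $Crd^2\log r\le k\le n/2$, then selecting rank $k$ in an $n\times n$ TM matrix requires reading*
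$$\Omega\!\left(\frac nk\cdot\frac{rd^3}{\log^4 r}\right)$$
*entries.*

*Proof.* For a suitable $C$, the matrix of Lemma 8 has at most $k$ rows and at most $k$ columns. Add $k-k_0$ columns that are $-$ everywhere. They cannot take part in (2). Place $\lfloor n/(2k)\rfloor$ copies of the result along the main diagonal of an $n\times n$ matrix whose other entries are $+$.

In (2), the entries $\Sigma[i,c]$ and $\Sigma[i',a]$ are nonpositive, so each lies in a copy. Since $i<i'$ and $a<c$, they lie in the same copy. Hence the large matrix is admissible, and Lemmas 6 and 5 apply. ∎

We are ready to derive the main results.

**Theorem 3.** *For every $1\le k\le n/2$, selecting rank $k$ in every row of an $n\times n$ TM matrix requires reading $\Omega(nk^{0.175})$ entries.*

*Proof.* For bounded $k$ the claim is trivial, since adding a constant to any one row changes the answer. For large even $r$, the bound (1) lets us take $d=\Theta(r^{\gamma_0-1})$ in Theorem 2. Choose the largest even $r$ allowed by $k$, so that $k=\Theta(r^{2\gamma_0-1}\log r)$. We obtain the lower bound $\Omega(nd/\log^5r)$. Up to polylogarithmic factors in $k$, this is $nk^{\theta_0}$ with
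$$\theta_0=\frac{\gamma_0-1}{2\gamma_0-1}=\frac{\log2}{\log52}>0.1754.\qquad ∎$$

**Theorem 4.** *For every $\varepsilon>0$, row selection in $n\times n$ TM matrices can be solved deterministically in $\tilde O(nk^{\theta+\varepsilon})$ time, and no randomized algorithm finds all row medians by reading $O(n^{1+\theta-\varepsilon})$ entries.*

*Proof.* The upper bound is Theorem 1 with $\beta$ slightly larger than $\gamma$.

For the lower bound, take integers $r\to\infty$ with $G(r)=r^{\gamma+o(1)}$, and let $d=4\lfloor G(r)/(4r)\rfloor$. By (1) we have $\gamma>1$, so eventually $d\ge8$. Let $k=\lceil Crd^2\log r\rceil$ and $n=2k=r^{2\gamma-1+o(1)}$. Theorem 2 gives the lower bound $r^{3\gamma-2+o(1)}=n^{1+\theta+o(1)}$. ∎

Both directions lose only polylogarithmic factors. We can therefore transfer Chan's bound to our deterministic algorithm.

**Corollary 2.** *We have $G(r)=\tilde O(r^{4/3})$. Consequently $\theta\le1/5$, and row selection takes $\tilde O(nk^{1/5})$ deterministic time.*

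*Proof.* Chan [5] selects a common rank in all rows of an $n\times n$ TM matrix in $\tilde O(n^{6/5})$ expected time. For any large $r$, choose $d$, $k$ and $n$ as in the last proof. Theorem 2 then gives $rd^3=\tilde O((rd^2)^{6/5})$, that is, $d=\tilde O(r^{1/3})$. Now apply Theorem 1 with $\beta=4/3$. ∎

## 5 Lower bound for Monge matrices

The matrices of Lemma 6 need not be Monge. For Monge matrices we start from straight lines, and replace each line by a thin copy of a point–line configuration with many incidences. We use the grid of Elekes [7], moved by a projective map so that its slopes and abscissas are distinct.

**Theorem 5.** *Finding all row medians of an $n\times n$ Monge matrix requires reading $n\,2^{\Omega(\sqrt{\log n})}$ entries.*

*Proof.* Let $N$ be the largest even integer with $2N^4\le n$. By [17], there is a simple arrangement of lines $\ell_1,\dots,\ell_N$, numbered by decreasing slope, with $M=N\,2^{\Omega(\sqrt{\log N})}$ halving crossings. These crossings have distinct abscissas. At each of them, call the line of smaller slope the *owner* and the other line the *partner*. A line owns fewer than $N$ crossings.

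*The grid.* For a small $\eta>0$, consider the $T=2N^3$ lines
$$\lambda_{\alpha\beta}(z)=\frac{\alpha z+\beta}{1-\eta\beta},\qquad 1\le\alpha\le N,\quad 1\le\beta\le2N^2,$$
and the points
$$P_{gh}=\Big(\frac{g}{1-\eta h},\frac{h}{1-\eta h}\Big),\qquad 1\le g\le N,\quad N^2<h\le2N^2,$$
where all four indices are integers. For small $\eta$ the slopes are distinct. The line $\lambda_{\alpha\beta}$ passes below, through or above $P_{gh}$ according to the sign of $\alpha g+\beta-h$. So exactly $N$ lines pass through $P_{gh}$. The number $b_{gh}$ of lines strictly below it increases with $h$ and is at most $T-N$.

*The matrix.* There is a column $(p,\lambda)$ for each line $\ell_p$ and each grid line $\lambda$. Columns are ordered by $p$, and then by decreasing slope of $\lambda$. There is a row for each halving crossing and each $h$. Rows are ordered by the abscissa of the crossing, and then by $h$. If row $i$ belongs to the crossing with abscissa $x_i$, we set
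$$A[i,(p,\lambda)]=\ell_p(x_i+\varepsilon\xi_i)+\varepsilon\,\lambda(z_p(i)),$$
where $\varepsilon>0$ is small and $z_p(i)$ and $\xi_i$ are defined next.

If row $i$ corresponds to $h$ and to the $g$-th crossing owned by $\ell_p$, then $z_p(i)$ is the abscissa of $P_{gh}$. For small $\eta$ this lies in $(g,g+1/3)$. Consider the other rows that follow exactly $g\ge0$ of the crossings owned by $\ell_p$. On these we let $z_p$ increase strictly within a tiny subinterval of $(g+1/3,g+2/3)$, of length at most $\eta$, over which no two grid lines meet. Every $z_p$ is then strictly increasing.

In row $i$, the $N$ columns of the owner that pass through $P_{gh}$ are tied, and the $T$ columns of the partner $\ell_{p'}$ have distinct values. Let $m_i$ be the midpoint between the $(T-b_{gh}-1)$-th and the $(T-b_{gh})$-th smallest of the numbers $\lambda(z_{p'}(i))$. If the tiny subintervals are short enough, $m_i$ decreases along the rows of one crossing. Let $s>0$ be the slope of the partner minus that of the owner, and define
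$$\xi_i=\frac1s\Big(\frac h{1-\eta h}-m_i\Big).$$

Exactly $T-b_{gh}-1$ columns of the partner are then below the tie. For small $\varepsilon$, the columns of every other line stay on that line's side of the crossing. Hence the number of entries below the tie is
$$(N/2-1)T+b_{gh}+(T-b_{gh}-1)=NT/2-1.$$
Every row thus has a tie of size $N$ at the median rank.

*The Monge property.* We check that the difference between an earlier and a later column strictly increases from each row to the next. For columns with the same $p$, this holds because $z_p$ is strictly increasing.

Consider columns with different $p$ and consecutive rows of one crossing. Then $\xi_i$ increases by at least $1/s$, independently of $\eta$, while each $\lambda(z_p(i))$ changes by $O(\eta N^2)$. Since the lines $\ell_p$ have distinct slopes, the difference increases if $\eta$ is small enough. For consecutive rows of different crossings, $x_i$ increases by a fixed positive amount. There it suffices to choose $\varepsilon$ small after all other parameters have been fixed.

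Finally, we pad the $MN^2\times2N^4$ matrix to size $n\times n$. To append a column, copy the last one, subtract $i$ from its $i$-th entry, and add a large positive or negative constant. The signs are chosen to keep the ties at the median. To append a row, copy the last one and subtract $c$ from its $c$-th entry.

All Monge inequalities remain strict, so they survive small changes to the tied entries. Lemma 5 gives the lower bound $MN^3/3=n\,2^{\Omega(\sqrt{\log n})}$. ∎

## References

1. P. K. Agarwal, R. Cohen, D. Halperin, and W. Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. In *35th SoCG*, 2019.
2. P. K. Agarwal and S. Sen. Selection in monotone matrices and computing $k$th nearest neighbors. *J. Algorithms*, 20, 1996.
3. A. Aggarwal, M. M. Klawe, S. Moran, P. Shor, and R. Wilber. Geometric applications of a matrix-searching algorithm. *Algorithmica*, 2:195–208, 1987.
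4. N. Alon and Y. Azar. Comparison-sorting and selecting in totally monotone matrices. In *3rd SODA*, 1992.
5. T. M. Chan. Near-optimal randomized algorithms for selection in totally monotone matrices. In *32nd SODA*, 2021.
6. T. K. Dey. Improved bounds for planar $k$-sets and related problems. *Discrete Comput. Geom.*, 19:373–382, 1998.
7. G. Elekes. Sums versus products in number theory, algebra and Erdős geometry. In *Paul Erdős and His Mathematics II*, 2002.
8. G. N. Frederickson and D. B. Johnson. The complexity of selection and ranking in $X+Y$ and matrices with sorted columns. *J. Comput. Syst. Sci.*, 24:197–208, 1982.
9. A. F. Holmsen and D. Lee. A polynomial lower bound for halving pseudolines. arXiv:2612.34200, 2026.
10. D. Kravets and J. K. Park. Selection and sorting in totally monotone arrays. *Math. Systems Theory*, 24, 1991.
11. B. Leclerc and A. Zelevinsky. Quasicommuting families of quantum Plücker coordinates. *Amer. Math. Soc. Transl. Ser. 2*, 181:85–108, 1998.
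12. Y. Mansour, J. K. Park, B. Schieber, and S. Sen. Improved selection in totally monotone arrays. *Int. J. Comput. Geom. Appl.*, 3, 1993.
13. J. Matoušek. Approximate levels in line arrangements. *SIAM J. Comput.*, 20, 1991.
14. M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *J. Comput. Syst. Sci.*, 23:166–204, 1981.
15. M. Sharir and S. Smorodinsky. Extremal configurations and levels in pseudoline arrangements. In *8th WADS*, pages 127–139, 2003.
16. H. Tamaki and T. Tokuyama. A characterization of planar graphs by pseudo-line arrangements. *Algorithmica*, 35:269–285, 2003.
17. G. Tóth. Point sets with many $k$-sets. *Discrete Comput. Geom.*, 26:187–194, 2001.
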